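\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,boxed,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\DontPrintSemicolon
\SetKwProg{proc}{Procedure}{:}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\Delta}
\newcommand{\Ot}{\tilde O}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\poly}{poly}

\title{Tight bounds for locally computing edge orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many probes a local computation algorithm (LCA) needs in order to orient an $n$-vertex graph of arboricity $\alpha$ with maximum out-degree $r$. Mitrovi\'c, Rubinfeld and Singhal proved a lower bound of $\Omega(\sqrt n/r)$, and the best known upper bound, due to Levi and Rushkin, is $\Ot(\alpha n/r^2)$. We show that neither is tight in general. Up to logarithmic factors, the answer is
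\[
1+\frac{\sqrt{\alpha n}}{r}+\frac{\alpha^2 n}{r^3}.
\]
This holds for every $r\ge1$ on forests, and for every $\alpha$ once $r/\alpha$ exceeds an absolute constant. In particular, constant out-degree on forests costs $\Theta(n)$ probes.

When the maximum degree is bounded, we give an LCA that achieves out-degree $\alpha+1$ with $2^{O(\log^{2/3}n\log\log n)}=n^{o(1)}$ probes. The previous bound was polynomial in $n$ and applied only to forests. As a consequence, bounded-degree forests can be $4$-colored with $n^{o(1)}$ probes per query.
\end{abstract}

\section{Introduction}

Many algorithms for sparse graphs begin by directing the edges so that few of them leave any one vertex. Such orientations support adjacency queries in dynamic graphs~\cite{BF}, underlie distributed coloring algorithms~\cite{BE}, and certify that a graph has no dense subgraph~\cite{BGM,SV}. This paper is about the cost of computing them one edge at a time, in the local computation algorithm (LCA) model of~\cite{RTVX,ARVX}.

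\subsection{The problem of \texorpdfstring{$r$}{r}-orientation}

An \emph{$r$-orientation} of a graph is an orientation in which no out-degree exceeds $r$. A graph of arboricity at most $\alpha$ has one for every $r\ge\alpha$. An LCA for this problem is handed an edge, probes the graph, and reports a direction. Its answers to all the edges must together form an $r$-orientation with probability at least $0.9$. Let $Q(n,\alpha,r)$ be the least $q\ge1$ such that $q$ probes per query suffice on all $n$-vertex graphs of arboricity at most $\alpha$.

Mitrovi\'c, Rubinfeld and Singhal~\cite{MRS} introduced the problem and proved that $Q(n,1,r)=\Omega(\sqrt n/r)$. They gave upper bounds of $O(1)$ for $r\ge\sqrt{2\alpha n}$, of $\Ot(\alpha n/r^2)$ for smaller $r$ down to $10(\alpha^2n)^{1/3}$, and of $\Ot(n/r)$ for forests. They asked whether the upper bounds can be improved or the lower bound raised. Levi and Rushkin~\cite{LR} later extended the bound $\Ot(\alpha n/r^2)$ to all $r=\Omega(\alpha\log n)$. For forests, this leaves a quadratic gap between $\sqrt n/r$ and $n/r^2$.

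\subsection{Our results}

We close this gap by moving both bounds. The lower bound allows all three probe types of~\cite{MRS}.

\begin{theorem}[Rephrasing of Theorem~\ref{thm:lb}]\label{thm:intro-lb}
For all $r\ge\alpha$, we have
\[Q(n,\alpha,r)=\Omega\Big(\frac{\sqrt{\alpha n}}{r}+\frac{\alpha^2n}{r^3}\Big).\]
\end{theorem}

\begin{theorem}[Rephrasing of Theorem~\ref{thm:ub}]\label{thm:intro-ub}
For all $10^5\alpha\le r\le\sqrt{2\alpha n}$, we have
\[Q(n,\alpha,r)=O\Big(\frac{\sqrt{\alpha n}}{r}\log^4n+\frac{\alpha^2n}{r^3}\log n\Big).\]
\end{theorem}

For $\alpha\le r<10^5\alpha$, the lower bound is $\Omega(n/\alpha)$, and reading the whole graph takes $O(\alpha n)$ probes. The two theorems therefore settle every $r\ge\alpha$, up to logarithmic factors, whenever $\alpha\le\poly(\log n)$. For forests they give the following.

\begin{corollary}
For all $1\le r\le\sqrt n$, we have $Q(n,1,r)=\tilde\Theta(\sqrt n/r+n/r^3)$. For constant $r$, we have $Q(n,1,r)=\Theta(n)$.
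\end{corollary}

The two terms cross at $r=n^{1/4}$, and above this point the lower bound of~\cite{MRS} is essentially the truth. For $r=n^{0.1}$, on the other hand, the earlier bounds were $\Omega(n^{0.4})$ and $\Ot(n^{0.8})$, and the answer is $\tilde\Theta(n^{0.7})$.

Our hard instances have vertices of very large degree. For forests of maximum degree $\D$, the algorithm of~\cite{MRS} uses $\D n^{1-\log_\D r+o(1)}$ probes, which is polynomial in $n$ for all fixed $r<\D$. Its authors asked about other graph families, such as minor-free graphs. We obtain a subpolynomial bound for all bounded-degree graphs, with out-degree only one more than the arboricity.

\begin{theorem}[Special case of Theorems~\ref{thm:bdd} and~\ref{thm:color}]\label{thm:intro-bdd}
Fix $\D$. There is an LCA that $(\alpha+1)$-orients graphs of arboricity at most $\alpha$ and maximum degree at most $\D$ with $2^{O(\log^{2/3}n\log\log n)}$ probes per query. The same number of probes suffices to $4$-color forests of maximum degree at most $\D$.
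\end{theorem}

The earlier bound for $4$-coloring was $O(n^{1-\beta})$, with $\beta>0$ depending on $\D$~\cite{MRS}.

\subsubsection{Future directions}
Apart from logarithmic factors, the one case in which we do not determine $Q$ is when $\alpha$ is superpolylogarithmic and $r<10^5\alpha$. Some lower bound on $r/\alpha$ is needed in Theorem~\ref{thm:intro-ub}, since Proposition~\ref{prop:slack} gives a lower bound of $\Omega(n/(r-\alpha+1))$ for $r$ near $\alpha$. We do not know whether $r\ge(1+\eps)\alpha$ is enough. We also have no matching lower bound for Theorem~\ref{thm:intro-bdd}.

\subsection{Related work}

\subparagraph{Hidden stars:}
Our proof of the first term in Theorem~\ref{thm:intro-lb} is the hidden-star argument of~\cite{MRS}, combined with a standard blow-up. For the second term we hide the star among vertices of low degree, which cannot be located by sampling edges.

\subparagraph{Sublinear algorithms and arboricity:}
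Ranking vertices by sampling their neighborhoods is the approach of~\cite{LR}, and of Eden, Mossel and Ron~\cite{EMR} for estimating arboricity. Dai, Ghaffari and Portmann~\cite{DGP} avoid a logarithmic loss in the latter problem by running many recursions in parallel at different speeds. We borrow this idea in Section~\ref{sec:small}. The gain of a factor $r/\alpha$ over~\cite{LR} comes from treating high-degree vertices separately and expanding the cost recurrence twice. For the high-degree vertices we use the sampler of Eden, Ron and Rosenbaum~\cite{ERR}. We prove the versions of both tools that we need.

\subparagraph{Multiplicative weights and rounding:}
Multiplicative weights have been applied to densest subgraphs and orientations in~\cite{BGM,SV}. Simulating $\Omega(\log n)$ such rounds by the method of Parnas and Ron~\cite{PR} is too expensive for an LCA. In Section~\ref{sec:bdd}, each round moves load along a long random walk, so that $o(\log n)$ rounds suffice. We compare a walk with its reversal, as in the Metropolis--Hastings rule. Rounding one bit at a time along trails is a known technique; see~\cite{Cohen,GHK}.

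\section{Preliminaries}

\subsection{LCA model}

We use the model of~\cite{MRS}. The input is a simple graph $G$ on $[n]=\{1,\dots,n\}$, with adjacency lists in arbitrary order. The algorithm knows the integers $n$, $r$ and $\alpha\le n$, and in Section~\ref{sec:bdd} also the degree bound $\D$. A \emph{degree probe} returns $\deg v$. A \emph{list probe} returns the $i$-th neighbor of $v$, if there is one. A \emph{matrix probe} tells whether two given vertices are adjacent.

A query is an edge, given as an unordered pair. Different queries share a random string and nothing else. The cost of an algorithm is its worst-case number of probes per query; time, space and random bits are not charged. Whenever we attach a random estimate to a vertex or an edge, it is computed from its own portion of the shared string, so all queries see the same value.

\subsection{Tools and notation}

Let $G$ have arboricity at most $\alpha$, so that it is a union of $\alpha$ forests. Then every vertex set $S$ spans at most $\alpha|S|$ edges, and $G$ has an $\alpha$-orientation. We use two more standard consequences.
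\begin{itemize}
\item The vertices have an order $\prec$ in which each vertex has at most $2\alpha$ later neighbors. (Repeatedly remove a vertex of minimum degree.)
\item The vertices split into layers $1,\dots,\ell$, where $\ell=\lceil\log_2n\rceil+1$, so that each vertex has at most $4\alpha$ neighbors in its own or higher layers. (Repeatedly remove all vertices of degree at most $4\alpha$.)
\end{itemize}

``With high probability'' means with probability at least $1-n^{-c}$, where the constant $c$ can be made as large as we wish. Besides Chernoff and Hoeffding bounds, we use the Azuma--Hoeffding inequality: if each of $t$ martingale differences lies, given the past, in an interval of length $2$, then their sum is at least $a>0$ with probability at most $e^{-a^2/(2t)}$. We also use the regret bound for the Hedge algorithm.

\begin{theorem}[{\cite{FS}; see \cite[Theorem 2.2]{CL}}]\label{thm:hedge}
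Suppose that in each of $k$ rounds, each of $m$ experts receives a reward in $[-W,W]$. In each round, let Hedge give each expert probability proportional to $\exp(\xi\cdot\text{its total reward in earlier rounds})$, for a suitable $\xi=\xi(m,k,W)$. Then, for every sequence of rewards, the average reward of any expert exceeds the average expected reward of Hedge by at most $W\sqrt{2\ln m/k}$.
\end{theorem}

\section{Orientation in unbounded-degree graphs}

\subsection{Lower bound for orientation in unbounded-degree graphs}

\begin{theorem}\label{thm:lb}
Let $r\ge\alpha$. Suppose that an LCA $\mathcal A$ with $q\ge1$ probes per query $r$-orients every $n$-vertex graph of arboricity at most $\alpha$ with probability at least $0.9$. Then $q=\Omega(\sqrt{\alpha n}/r+\alpha^2n/r^3)$.
\end{theorem}

We first reduce to forests. Call an LCA \emph{$\rho$-balanced} on a forest if, for every vertex $v$ and every set $S$ of edges at $v$, the expected number of edges of $S$ that it directs away from $v$ is at most $\rho+|S|/10$.

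\begin{claim}\label{cl:blowup}
There is an LCA $\mathcal B$ with $q$ probes per query that is $(r/\alpha)$-balanced on every forest with $N=\lfloor n/\alpha\rfloor$ vertices.
\end{claim}
\begin{proof}
Replace each vertex of the forest by $\alpha$ copies and each edge by a complete bipartite graph $K_{\alpha,\alpha}$. Add isolated vertices to reach $n$. To bound the arboricity, root the forest. For each $i$, the edges that join a copy of a vertex to the $i$-th copy of its parent form a forest, and these $\alpha$ forests cover the new graph. A probe to the new graph can be answered with at most one probe to the original forest.

Given an edge, $\mathcal B$ runs $\mathcal A$ on a uniformly random one of its $\alpha^2$ copies. If the random string of $\mathcal A$ yields an $r$-orientation, then at most $\alpha r$ edges leave the copies of $v$. In that case $\mathcal B$ directs at most $\alpha r/\alpha^2$ edges away from $v$ in expectation. The other random strings have probability at most $1/10$ and contribute at most $|S|/10$.
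\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $\rho=r/\alpha$ and $s=\lceil10\rho\rceil$. We will choose integers $h,d$ with $3hd\le N$ in two ways, and prove each time that
\begin{equation}\label{eq:goal}
q=\Omega((d+1)/s).
\end{equation}
This is trivial if $d<2s$, so assume $d\ge2s$.

Fix a \emph{base forest} on $N$ vertices that consists of $h$ disjoint stars with $d$ leaves each, together with isolated vertices. Call the centers \emph{hubs} and the isolated vertices \emph{spares}. There are at least $d$ spares. The words hub, leaf and spare always refer to the role of a vertex in the base forest.

A \emph{pattern} is a tree of maximum degree at most $s$ in which each vertex has type hub or type spare. We \emph{plant} a pattern as follows. Map its vertices to vertices of the same type by a uniformly random injection. At each hub, write its pattern neighbors into distinct uniformly random positions of its adjacency list. The leaves that were in those positions become isolated. Each spare lists its pattern neighbors in order of ID. The result is a forest in which every hub still has degree $d$.

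We use two pairs of patterns $T_0\subseteq T_1$, each with a distinguished edge $xy$.
\begin{description}
\item[First construction:] Let $h=d=\lfloor\sqrt{N/3}\rfloor$. The pattern $T_1$ is a hub $x$ joined to $s$ hubs, one of which is $y$. The pattern $T_0$ is the single edge $xy$.
\item[Second construction:] Let $h=s^2$ and $d=\lfloor N/(3s^2)\rfloor$. In $T_1$, a hub $x$ is joined to $s$ spares, one of which is $y$, and each of these spares is joined to $s-1$ further hubs of its own. The pattern $T_0$ consists of $y$ and its $s$ neighbors.
\end{description}

Let $p_i$ be the probability that $\mathcal B$ directs the image of $xy$ from $x$ to $y$ when $T_i$ is planted. Planting is invariant under type-preserving automorphisms of the pattern. In $T_1$, all $s$ edges at $x$ are equivalent under such automorphisms, so balance gives $p_1\le\rho/s+1/10\le0.2$. In the first construction, $p_0=1/2$ by exchanging $x$ and $y$. In the second, all $s$ edges at $y$ are equivalent in $T_0$, so balance at $y$ gives $p_0\ge0.8$. In both cases,
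\begin{equation}\label{eq:gap}
p_0-p_1\ge0.3.
\end{equation}

A planting of $T_1$ can be generated by planting $T_0$ and then placing the remaining vertices and edges uniformly among the unused vertices and list positions. Fix the random string of $\mathcal B$ and the planting of $T_0$. This fixes the query and the at most $q$ probes that $\mathcal B$ makes. We claim that the extension to $T_1$ changes the answer to any fixed probe with probability at most $2s/d$.
\begin{itemize}
\item A degree probe at a hub always returns $d$.
\item A list probe at a hub, or any probe that names a leaf, changes only if one particular list position is newly overwritten. This has probability at most $s/(d-s)$.
\item Any other probe that names a spare changes only if that spare is newly used. Indeed, spares are never adjacent to each other, and a spare of $T_0$ gains no edges. This has probability at most $s/(d-1)$.
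\item A matrix probe between two hubs never changes in the second construction. In the first, it changes only if one hub is the image of $x$ and the other is newly used. This has probability at most $(s-1)/(d-2)$.
\end{itemize}
If no answer changes, then neither does the output. Hence $p_0-p_1\le2qs/d$, and \eqref{eq:gap} gives \eqref{eq:goal}.

The two constructions thus show that $q=\Omega(\sqrt N/s)$ and $q=\Omega(N/s^3)$. Since $N\ge n/(2\alpha)$ and $s\le11r/\alpha$, the theorem follows.
\end{proof}

A different blow-up gives a stronger bound when $r$ is very close to $\alpha$.

\begin{prop}\label{prop:slack}
If $\alpha\le n/3600$ and $\alpha\le r<2\alpha$, then $Q(n,\alpha,r)=\Omega(n/(r-\alpha+1))$.
\end{prop}
\begin{proof}
Let $j=r-\alpha+1\le\alpha$. By Walecki's classical construction, $K_{2\alpha}$ splits into $\alpha$ Hamiltonian paths. Index these paths, and also $\alpha$ of the vertices, by $\mathbb Z_\alpha$. From path $i$, delete $j-1$ edges so as to separate the vertices $i+1,\dots,i+j$ from each other. The remaining \emph{gadget} has $\alpha(2\alpha-j)$ edges.

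Take a forest from the second construction, with $s=30$ and $N=\lfloor n/(2j)\rfloor$. Each of its edges has exactly one hub as an endpoint. Replace each hub by a gadget, each other vertex by $j$ copies, and each edge by the $K_{\alpha,j}$ between the indexed vertices and the copies. This uses at most $1800\alpha+n/2\le n$ vertices.

Root the forest. For each $i\in\mathbb Z_\alpha$, take the following edges at every gadget: what remains of path $i$, the edges from vertex $i$ to all copies of the children, and the edge from vertex $i+a$ to the $a$-th copy of the parent for each $a\in[j]$. These edges form a forest, because each path segment and each copy has at most one edge toward the root. So the arboricity is at most $\alpha$.

In an $r$-orientation, at most $2\alpha r-\alpha(2\alpha-j)\le3\alpha j$ edges leave a gadget, and at most $jr\le2\alpha j$ edges leave the copies of a vertex. As in Claim~\ref{cl:blowup}, we get an LCA that is $3$-balanced on these forests. The proof of \eqref{eq:goal} uses nothing more, and gives the bound $\Omega(N)$.
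\end{proof}

\subsection{Algorithms for orientation in unbounded-degree graphs}

\begin{theorem}\label{thm:ub}
Let $10^5\alpha\le r\le\sqrt{2\alpha n}$. There is an LCA that, with high probability, $r$-orients any $n$-vertex graph of arboricity at most $\alpha$, using $O\big((\sqrt{\alpha n}/r)\log^4n+(\alpha^2n/r^3)\log n\big)$ probes per query.
\end{theorem}

Throughout this subsection, let
\[b=r/27\ge3200\alpha,\qquad D=\alpha^2n/b^2.\]
A vertex is \emph{large} if its degree exceeds $D$, and \emph{small} otherwise. Proposition~\ref{prop:large} orients the edges that have a large endpoint with out-degree at most $12b$. Proposition~\ref{prop:small} orients the other edges with out-degree at most $15b$. Together they prove the theorem.

\subsubsection{\texorpdfstring{$\Ot(\sqrt{\alpha n}/r)$ algorithm}{Algorithm} for edges with a large endpoint}

There are so few large vertices that only $O(b)$ vertices can have more than $b$ large neighbors. It is enough to recognize these. At a vertex of low degree we can do so by sampling its list. At a vertex of high degree, we instead sample other high-degree vertices from the whole graph and use matrix probes.

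Let $\theta=8\alpha\ell$, and call a vertex \emph{heavy} if its degree exceeds $\theta$.

\begin{claim}[after \cite{ERR}]\label{cl:sampler}
There is a procedure with $O(\ell)$ probes that either fails or outputs a heavy vertex. It outputs each heavy $v$ with probability between $\deg v/(2n\theta\ell)$ and $\deg v/(n\theta\ell)$.
\end{claim}
\begin{proof}
Choose $u\in[n]$ and $i\in[\theta]$ uniformly, and fail unless $i\le\deg u\le\theta$. Step to the $i$-th neighbor of $u$, and continue as a simple random walk. Fail if any step lands on a vertex that is not heavy. Stop after a uniformly random total number of steps in $[\ell]$, and output the current vertex.

For heavy $v$, let $\phi_t(v)$ be $n\theta/\deg v$ times the expected number of visits to $v$ in steps $1,\dots,t$, when the walk is stopped only by failure. For the other vertices put $\phi_t(v)=1$. A heavy $v$ is output with probability $\phi_\ell(v)\deg v/(n\theta\ell)$. Conditioning on the previous vertex shows that, for heavy $v$,
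\[\phi_0(v)=0,\qquad\phi_t(v)=\frac1{\deg v}\sum_{w\sim v}\phi_{t-1}(w).\]
Hence $\phi_t\le1$. All but a $4\alpha/\theta=1/(2\ell)$ fraction of the neighbors of a heavy vertex lie in lower layers. By induction, $\phi_t(v)\ge(1-1/(2\ell))^t$ for all $v$ in the first $t$ layers. So $\phi_\ell\ge1/2$.
\end{proof}

\begin{prop}\label{prop:large}
There is an LCA that, with high probability, $12b$-orients the edges with a large endpoint, using $O((\sqrt{\alpha n}/b)\log^4n)$ probes per query.
\end{prop}
\begin{proof}
Sort the vertices by degree, breaking ties by ID. Let $\Gamma(u)$ be the set of large neighbors of $u$ that come after $u$. Each edge with a large endpoint can be written in exactly one way as $uv$ with $v\in\Gamma(u)$.

Let $M=\max(\lceil\sqrt{\alpha n}\rceil,\theta)$. We describe an experiment that succeeds with probability between $\pi|\Gamma(u)|/2$ and $\pi|\Gamma(u)|$, for a known number $\pi$.
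\begin{itemize}
\item If $\deg u\le M$, choose $i\in[M]$ uniformly. Succeed if $u$ has an $i$-th neighbor and it lies in $\Gamma(u)$. Here $\pi=1/M$.
\item If $\deg u>M$, then all vertices of $\Gamma(u)$ have degree above $M$, and so are heavy. Draw $v$ by Claim~\ref{cl:sampler}, and test whether $v\in\Gamma(u)$ with a matrix probe and a degree probe. If so, succeed with probability $M/\deg v$. Here $\pi=M/(n\theta\ell)$.
\end{itemize}
In both cases $1/\pi=O(\sqrt{\alpha n}\,\ell^2)$. Repeat the experiment $\lceil C\log n/(\pi b)\rceil$ times, for a large constant $C$, and \emph{flag} $u$ if the fraction of successes exceeds $2\pi b$. This takes the stated number of probes. Given an edge $uv$ with $v\in\Gamma(u)$, direct it toward $u$ if $u$ is flagged, and toward $v$ otherwise.

\subparagraph{Correctness.} By a Chernoff bound, with high probability every flagged vertex has $|\Gamma(u)|>b$ and every unflagged vertex has $|\Gamma(u)|<8b$. Let $U$ be the set of flagged vertices and $H$ the set of large vertices. Then $|H|\le2\alpha n/D=2b^2/\alpha$. Counting the edges inside $U\cup H$ gives
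\[b|U|\le\alpha(|U|+|H|)\le b|U|/2+2b^2,\]
so $|U|\le4b$. An edge directed away from a vertex $w$ either ends in $U$, or ends in $\Gamma(w)$ with $w$ unflagged. There are at most $4b+8b$ such edges.
\end{proof}

\subsubsection{\texorpdfstring{$\Ot(\alpha^2n/r^3)$ algorithm}{Algorithm} for the remaining edges}\label{sec:small}

We attach a random recursive process to each small vertex, and direct each edge toward the endpoint whose process takes longer. The process has no output; only its number of probes matters.

\begin{prop}\label{prop:small}
There is an LCA that, with high probability, $15b$-orients the edges between small vertices, using $O((1+\alpha^2n/b^3)\log n)$ probes per query.
\end{prop}

The process is given in Algorithm~\ref{alg:run}. Every call uses fresh randomness. Each trial begins with a probe of its own, so the next probe of any call is well defined, even if the call never ends.

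\begin{algorithm}[ht]
\proc{$\mathrm{Trial}(v)$}{
Probe $\deg v$, and select each position of the list of $v$ independently with probability $1/b$.\;
\ForEach{selected position}{
Probe the neighbor $w$ in that position, and probe $\deg w$.\;
If $w$ is small, execute $\mathrm{Run}(w)$ until it ends.\;
}}
\proc{$\mathrm{Run}(v)$}{
Consider independent copies of $\mathrm{Trial}(v)$, numbered $1,2,\dots$\;
In phase $m=1,2,\dots$, advance by one probe each unfinished copy $i$ such that $i^2$ divides $m$.\;
End as soon as, for some $j\ge1$, at least half of the first $j$ copies have finished.\;
}
\caption{The process attached to a small vertex $v$}\label{alg:run}
\end{algorithm}

Let $X_v$ and $Y_v$ be the numbers of probes made by $\mathrm{Run}(v)$ and $\mathrm{Trial}(v)$, including recursive calls. A priori they may be infinite. Put $\mu_v=\Ex X_v$.

\begin{claim}\label{cl:schedule}
Let $v$ be small and $\tau>0$.
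\begin{enumerate}
\item[(a)] If $\Pr[Y_v\le\tau]\le1/100$, then $\Pr[X_v\le\tau]\le1/4$.
\item[(b)] If $\Pr[Y_v>\tau]\le1/100$, then $\mu_v\le4\tau$.
\end{enumerate}
\end{claim}
\begin{proof}
Among $j$ independent events of probability at most $1/100$, at least half occur with probability at most $2^j100^{-j/2}=5^{-j}$. Let $J$ be the least $j$ such that at least half of the first $j$ copies need at most $\tau$ probes each, with $J=\infty$ if there is none.

In (a), we have $\Pr[X_v\le\tau]\le\Pr[J<\infty]\le\sum_{j\ge1}5^{-j}=1/4$.

In (b), we have $\Pr[J>j]\le5^{-j}$, so $\Ex J^2\le\sum_{j\ge0}(2j+1)5^{-j}<2$. The run ends by phase $J^2\tau$. Up to then it makes at most $\sum_iJ^2\tau/i^2\le2J^2\tau$ probes.
\end{proof}

\begin{claim}\label{cl:cost}
There is an integer $B=O(1+\alpha^2n/b^3)$, independent of $G$, such that at most $b$ small vertices have $\mu_v\ge B/3$.
\end{claim}
\begin{proof}
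Let $\Lambda(v)$ be the set of small neighbors $w\prec v$. Each vertex lies in at most $2\alpha$ of these sets. With probability at least $1-2\alpha/b\ge1-1/200$, $\mathrm{Trial}(v)$ selects no later neighbor. Leaving out its recursive calls to later neighbors, it makes
\[1+\frac{2\deg v}b+\frac1b\sum_{w\in\Lambda(v)}\mu_w\]
probes in expectation. By Markov's inequality, $Y_v$ exceeds $200$ times this quantity with probability at most $1/200+1/200$. With $K=800$, Claim~\ref{cl:schedule}(b) gives
\begin{equation}\label{eq:rec}
\mu_v\le K\Big(1+\frac{2\deg v}b+\frac1b\sum_{w\in\Lambda(v)}\mu_w\Big).
\end{equation}
In particular, all $\mu_v$ are finite, by induction along $\prec$.

Put $\mu'_v=\max(\mu_v-K,0)$ and $\nu_v=(K/b)\sum_{w\in\Lambda(v)}\mu'_w$. Then \eqref{eq:rec} implies
\begin{equation}\label{eq:rec2}
\mu'_v\le K(K+2)\frac{\deg v}b+\nu_v.
\end{equation}
Summing over the small vertices, we have
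\begin{equation}\label{eq:nu}
\sum_v\nu_v\le\frac{2\alpha K}b\sum_v\mu'_v\le\frac12\sum_v\mu'_v.
\end{equation}
Together with \eqref{eq:rec2}, this gives $\sum_v\mu'_v=O(\alpha n/b)$. Substituting back into the first inequality of \eqref{eq:nu} gives $\sum_v\nu_v=O(\alpha^2n/b^2)=O(D)$.

So all but at most $b$ small vertices have $\nu_v=O(D/b)$. Small vertices have degree at most $D$, so for these vertices \eqref{eq:rec2} yields $\mu_v=O(1+D/b)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Let the \emph{label} $\lambda(v)$ be the median of an odd number $\Theta(\log n)$ of independent samples of $\min(X_v,B)$. Each sample costs at most $B$ probes. Direct each edge toward the endpoint with the larger label, breaking ties by ID.

\subparagraph{Correctness.} By a Chernoff bound, with high probability all labels satisfy
\begin{equation}\label{eq:median}
\Pr[\min(X_v,B)\ge\lambda(v)]\ge1/3\quad\text{and}\quad\Pr[\min(X_v,B)\le\lambda(v)]\ge1/3,
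\end{equation}
where the probabilities refer to a fresh run. Fix such labels.

A vertex with label $B$ has $\mu_v\ge B/3$. By Claim~\ref{cl:cost} there are at most $b$ such vertices, so each has out-degree at most $b$.

Now suppose that $\lambda(v)=\tau<B$ and that $v$ has at least $15b$ small neighbors with label at least $\tau$. By \eqref{eq:median}, each of them, independently and with probability at least $1/(3b)$, is selected by $\mathrm{Trial}(v)$ and has a run of at least $\tau$ probes. Hence $\Pr[Y_v\le\tau]\le e^{-5}<1/100$. Claim~\ref{cl:schedule}(a) then gives $\Pr[X_v\le\tau]\le1/4$, which contradicts \eqref{eq:median}.
\end{proof}

Matrix probes are essential to Theorem~\ref{thm:ub}. If they are forbidden, the first construction in the proof of Theorem~\ref{thm:lb} also works with $h=s+1$ and $d=\lfloor N/(3h)\rfloor$, and it gives a lower bound of $\Omega(\alpha n/r^2)$.

\section{Orientation in bounded-degree graphs}\label{sec:bdd}

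In this section $G$ has arboricity at most $\alpha$ and maximum degree at most $\D$, where $2\le\D\le n$. We may assume $\alpha\le\D$, and we ignore isolated vertices.

\begin{theorem}\label{thm:bdd}
There is an LCA that, with high probability, $(\alpha+1)$-orients $G$ using $(\D\log n)^{O(k)}$ probes per query, where $k=\poly(\alpha)\cdot\log^{2/3}n\,\log^{1/3}\D$.
\end{theorem}

For fixed $\alpha$, this is $n^{o(1)}$ as long as $\log\D=o(\log^{1/4}n)$.

A \emph{fractional orientation} assigns to each edge $uv$ two numbers $y(u,v),y(v,u)\in[0,1]$ with sum $1$. The out-degree of $u$ is then $\sum_vy(u,v)$. We first compute a fractional orientation and then round it.

\begin{prop}\label{prop:frac}
There is an LCA that, with high probability, computes a fractional orientation with out-degrees at most $\alpha+1/8$, using $(\D\log n)^{O(k)}$ probes per query.
\end{prop}

\begin{prop}\label{prop:round}
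Given access to a fractional orientation $y$ with out-degrees at most $\alpha+1/8$, an LCA can $(\alpha+1)$-orient $G$ with high probability, using $(\D\log n)^{O(\log\D)}$ probes and values of $y$ per query.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:bdd} assuming Propositions~\ref{prop:frac} and~\ref{prop:round}]
Compose the two algorithms, with independent randomness. Their costs multiply, and $\log\D=O(k)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:frac}}

Each vertex uses Hedge to search for a set of its edges that overloads it. In each round, we answer all these searches at once with a flow built from random walks of length $t$. The flow may fail at some vertices. We raise the weights of those vertices, which ensures that no vertex fails often. The parameters are
\[
s=40(\alpha+1)^2,\quad\eps=\frac1{100s},\quad
t=\Big\lceil\max\Big\{\frac{32}{\eps^3},\Big(\frac{\ln n}{\ln(\D+1)}\Big)^{1/3}\Big\}\Big\rceil,\quad
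k=\Big\lceil\frac{32t^2\ln(\D+1)}{\eps^3}\Big\rceil.
\]
Then $k$ has the size stated in Theorem~\ref{thm:bdd}, and $kt\ge32\eps^{-3}\ln n$.

\subparagraph{One round.} Suppose we are given a weight $x(u)>0$ for each vertex and a number $z(u,v)\in(0,1]$ for each ordered pair of adjacent vertices. Define
\[Z(u)=\sum_vz(u,v),\qquad P(u,v)=\frac{z(u,v)}{Z(u)},\qquad g(u)=2\min\Big\{1,\frac\alpha{Z(u)}\Big\}-1+\eps.\]
Note that $-1\le g(u)\le2$. All random walks below have transition probabilities $P$. For a walk $\gamma=(u_0,\dots,u_t)$, let $\bar\gamma$ be its reversal, and put
\[g(\gamma)=\frac1{t+1}\sum_{i=0}^tg(u_i),\qquad w(\gamma)=x(u_0)\prod_{i=0}^{t-1}P(u_i,u_{i+1}).\]
Call $\gamma$ \emph{bad} if $g(\gamma)<0$ and $w(\gamma)\le w(\bar\gamma)$. Let $\beta(u)$ be the probability that the $t$-step random walk from $u$ is bad.

\begin{claim}\label{cl:rare}
We have $\sum_ux(u)\beta(u)\le2e^{-\eps^2t/8}\sum_ux(u)$.
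\end{claim}
\begin{proof}
Fix an $\alpha$-orientation of $G$, for the analysis only. Give a step the sign $+1$ if it follows this orientation and $-1$ otherwise. Let $\sigma(\gamma)$ be the sum of the signs along $\gamma$. A random step from $u$ has sign $+1$ with probability at most $\min\{1,\alpha/Z(u)\}$, so its expected sign is at most $g(u)-\eps$.

Let $\mathcal W$ be the set of walks with $g(\gamma)<0$ and $\sigma(\gamma)\ge0$. Along such a walk, the conditional expectations of the signs sum to at most
\[\sum_{i<t}g(u_i)-\eps t<-g(u_t)-\eps t\le1-\eps t\le-\eps t/2.\]
By the Azuma--Hoeffding inequality, the random walk from any vertex lies in $\mathcal W$ with probability at most $e^{-\eps^2t/8}$. Hence $\sum_{\gamma\in\mathcal W}w(\gamma)\le e^{-\eps^2t/8}\sum_ux(u)$.

Reversal preserves $g$ and negates $\sigma$. So we can map each bad walk $\gamma$ to one of $\gamma,\bar\gamma$ that lies in $\mathcal W$. This map is at most two-to-one and does not decrease $w$. Since $\sum_ux(u)\beta(u)$ is the sum of $w$ over the bad walks, the claim follows.
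\end{proof}

\begin{claim}\label{cl:flow}
There is a function $f$ on ordered pairs of adjacent vertices, with $f(u,v)=-f(v,u)$, such that every vertex $u$ satisfies
\[\sum_vP(u,v)f(u,v)\le g(u)+2\beta(u).\]
Moreover, $f(u,v)$ is the mean of a random variable in $[-4t,4t]$ that can be sampled by reading $x(a)$ and $z(a,\cdot)$ at $O(t^2)$ vertices $a$.
\end{claim}
\begin{proof}
For a walk $\gamma=(u_0,\dots,u_t)$, let $i^*=0$ if $w(\gamma)\le w(\bar\gamma)$, and $i^*=t$ otherwise. For $0\le i\le t$, define
\[\psi_i(\gamma)=\frac{g(u_i)}{t+1}-g(\gamma)\one[i=i^*],\qquad\Psi_i=\psi_0+\dots+\psi_i,\]
and put $\Psi_{-1}=0$. Then $\Psi_t=0$. Up to sign, each $\Psi_i$ is a sum of some of the terms $g(u_j)/(t+1)$, so $|\Psi_i|\le2$. Since $g(\gamma)\ge-1$, we also have
\begin{equation}\label{eq:psi}
\psi_i(\gamma)\le\frac{g(u_i)}{t+1}+\one[i=0\text{ and }\gamma\text{ is bad}]+\one[i=t\text{ and }\bar\gamma\text{ is bad}].
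\end{equation}

Let $\Ex_{i,u}$ denote expectation over the walk $\gamma$ in which $(u_i,u_{i-1},\dots,u_0)$ and $(u_i,u_{i+1},\dots,u_t)$ are independent random walks from $u$. For $0\le i<t$ and adjacent $u,v$, let $h_i(u,v)$ be the expectation of $\Psi_i(\gamma)$ when $(u_i,\dots,u_0)$ and $(u_{i+1},\dots,u_t)$ are independent random walks from $u$ and from $v$, respectively. Averaging over $v$ supplies the missing step, so
\[\sum_vP(u,v)h_i(u,v)=\Ex_{i,u}\Psi_i,\qquad\sum_vP(u,v)h_i(v,u)=\Ex_{i+1,u}\Psi_i.\]
Define $f(u,v)=\sum_{i=0}^{t-1}\big(h_i(u,v)-h_i(v,u)\big)$. This function is antisymmetric, and it can be sampled with one walk $\gamma$ for each of its $2t$ terms. Finally, by \eqref{eq:psi},
\[\sum_vP(u,v)f(u,v)=\sum_{i=0}^t\Ex_{i,u}[\Psi_i-\Psi_{i-1}]=\sum_{i=0}^t\Ex_{i,u}\psi_i\le g(u)+2\beta(u).\qedhere\]
\end{proof}

\subparagraph{The algorithm.} Algorithm~\ref{alg:frac} describes a global computation, which the LCA evaluates recursively. The experts of a vertex $u$ are the sets of at most $s$ of its neighbors. There are at most $(\D+1)^s$ of them. Hedge gives each expert positive probability, so $0<z_j(u,v)\le1$ and $Z_j(u)\le s$.

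\begin{algorithm}[ht]
Let $R=e^{\eps^2t/16}$ and $\eta=1/(40(\alpha+1))$. Set $x_1(u)=1$ for all $u$.\;
\For{$j=1,\dots,k$}{
Let $z_j(u,v)$ be the probability that $v\in S$, for $S$ drawn from the Hedge distribution of $u$.\;
Let $\beta_j$ and $f_j$ be defined from $x_j$ and $z_j$ as above. By sampling, compute estimates $\hat\beta_j$ and $\hat f_j$ with additive error $\eps$. Use one estimate per edge, so that $\hat f_j$ is antisymmetric.\;
If $\hat\beta_j(u)>2\eps$, \emph{promote} $u$ by setting $x_{j+1}(u)=Rx_j(u)$. Otherwise set $x_{j+1}(u)=x_j(u)$.\;
Let $y_j=(1+\hat f_j)/2$. Give expert $S$ of $u$ the reward $\sum_{v\in S}y_j(u,v)$.\;
}
Let $\bar y=\frac1k\sum_jy_j$. Output $y=(\bar y-\eta)/(1-2\eta)$, clipped to $[0,1]$.\;
\caption{Fractional orientation of a bounded-degree graph}\label{alg:frac}
\end{algorithm}

By Hoeffding's inequality, $O(t^2\eps^{-2}\log(nk))$ fresh samples per estimate make all estimates accurate with high probability. Let the state of $u$ after round $j$ consist of its adjacency list, its weight $x_{j+1}(u)$, and the sums $\sum_{i\le j}y_i(u,v)$. This state can be computed from the states of $\poly(\D,\log n)$ vertices after round $j-1$. An initial state costs at most $\D+1$ probes. So a query costs $(\D\log n)^{O(k)}$ probes.

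\subparagraph{Correctness.} Assume that all estimates are accurate. A vertex promoted in round $j$ has $\beta_j(u)>\eps$. By Claim~\ref{cl:rare}, such vertices carry at most a $2R^{-2}/\eps$ fraction of the total weight. This is at most $1/R$, because $R\ge e^{2/\eps}$. So the total weight at most doubles in each round.

A vertex that is promoted $m$ times therefore satisfies $R^m\le n2^k$, which gives
\[m\le\frac{16(\ln n+k)}{\eps^2t}\le\eps k.\]
In its other rounds it has $\beta_j(u)\le3\eps$. Hence $\frac1k\sum_j\beta_j(u)\le4\eps$ for \emph{every} vertex $u$.

By Claim~\ref{cl:flow} and the definition of $g$, the expected reward of Hedge at $u$ in round $j$ is
\[\sum_vz_j(u,v)y_j(u,v)\le\frac{Z_j(u)}2\big(1+g_j(u)+2\beta_j(u)+\eps\big)\le\alpha+s\big(\eps+\beta_j(u)\big).\]
Its average over the rounds is thus at most $\alpha+5s\eps$. All rewards lie in $[-3st,3st]$, so the error term in Theorem~\ref{thm:hedge} is at most $3st\sqrt{2s\ln(\D+1)/k}\le s\eps$. Therefore every set $S$ of at most $s$ neighbors of $u$ satisfies
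\begin{equation}\label{eq:sets}
\sum_{v\in S}\bar y(u,v)\le\alpha+6s\eps=\alpha+0.06.
\end{equation}

We have $\bar y(u,v)+\bar y(v,u)=1$, and the last line of the algorithm preserves this identity. So $y$ is a fractional orientation. Since $s\eta=\alpha+1$, inequality \eqref{eq:sets} shows that fewer than $s$ neighbors $v$ have $\bar y(u,v)>\eta$. Only these contribute to the out-degree of $u$. Applying \eqref{eq:sets} to them bounds the out-degree by $(\alpha+0.06)/(1-2\eta)\le\alpha+1/8$. \qed

\subsection{Proof of Proposition~\ref{prop:round}}

Let $m=\lceil\log_2(16\D)\rceil$. Round the two values on each edge to multiples of $2^{-m}$, keeping their sum equal to $1$. All out-degrees are now at most $\alpha+3/16$. \emph{Mark} each vertex independently with probability $\kappa=1/(2\D^2)$.

We run stages $i=m,m-1,\dots,1$. At the start of stage $i$, all values are multiples of $2^{-i}$. Call an edge \emph{odd} if its values are odd multiples of $2^{-i}$. In stages $i\ge3$ every vertex is a \emph{cutter}. In stage $2$ the cutters are the marked vertices, and in stage $1$ they are the unmarked vertices.

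Each cutter sets aside a uniformly random one of its odd edges, if it has any. Every vertex then pairs up its remaining odd edges by a fixed rule, leaving at most one over. These pairings split the odd edges into open and closed trails. Direct each trail by a fixed rule. Whenever it passes from $u$ to $v$, add $2^{-i}$ to $y(u,v)$ and subtract $2^{-i}$ from $y(v,u)$. All values remain in $[0,1]$ and become multiples of $2^{-i+1}$.

\subparagraph{Correctness.} The changes on two paired edges cancel at their common vertex. So stage $i$ raises the out-degree of a cutter by at most $2\cdot2^{-i}$, and that of any other vertex by at most $2^{-i}$. Each vertex is a non-cutter in stage $1$ or in stage $2$, so its total increase is at most $2-1/4$. Its final out-degree is an integer that is at most $\alpha+3/16+7/4<\alpha+2$.

\subparagraph{Probe complexity.} We show that with high probability all trails have $\poly(\D,\log n)$ edges.

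First let $i\ge2$, and condition on the earlier stages, which do not use the marks. Follow a trail from a fixed edge in a fixed direction, and reveal the random choices of each vertex on first arrival. At each new vertex, the trail ends with probability at least $\kappa/\D$. So with high probability every trail visits $O(\D^3\log n)$ vertices.

For stage $1$, note that $G$ has at most $n\D^{2L}$ connected vertex sets of size $L$. The probability that one of them is entirely marked is at most $n2^{-L}$. So with high probability the marked vertices induce components of size $O(\log n)$. Condition on such marks and on the earlier stages. At each new unmarked vertex a trail ends with probability at least $1/\D$, so with high probability it visits $O(\D\log n)$ unmarked vertices. Unless the whole trail lies in one marked component, each of its marked vertices lies in a component adjacent to one of those unmarked vertices. So it visits $O(\D^2\log^2n)$ vertices in all.

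To find a value after stage $i$, the LCA traces one trail, and gives up if the trail exceeds these bounds. This takes $\poly(\D,\log n)$ probes and values from the previous stage. There are $O(\log\D)$ stages, so the proposition follows. \qed

\subsection{Coloring bounded-degree forests}

As in~\cite{MRS}, we color a forest by splitting its edges into two classes and taking the product of two $2$-colorings. With an orientation in hand, each $2$-coloring can be read off a single short path.

\begin{theorem}\label{thm:color}
There is an LCA that, with high probability, properly $4$-colors any $n$-vertex forest of maximum degree at most $\D$, using $(\D\log n)^{O(\log^{2/3}n\,\log^{1/3}\D)}$ probes per query.
\end{theorem}
\begin{proof}
Take the $2$-orientation from Theorem~\ref{thm:bdd}. Each vertex gives its outgoing edges distinct labels from $\{1,2\}$, uniformly at random. Let $c_i(v)$ be the parity of the length of the maximal directed path from $v$ whose edges all have label $i$. The endpoints of an edge with label $i$ differ in $c_i$, so $(c_1,c_2)$ is a proper coloring.

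A forest has at most $n^2$ directed paths, and one with $L$ edges has all labels equal with probability $2^{1-L}$. So with high probability all the paths we follow have length $O(\log n)$. A color can then be computed from $O(\D\log n)$ orientation queries.
\end{proof}

\end{document}
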